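# A short proof that SDEs on compact foliated spaces generate flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inahama and Suzaki used rough path theory to prove that a Stratonovich equation with leafwise $C^{k+3}$ coefficients on a compact foliated space generates a flow of leafwise $C^k$-diffeomorphisms. We give a short, self-contained proof. One a priori bound for ordinary differential equations shows that, over short times, consecutive Wong–Zakai flows differ by at most $2^{-n/20}$ in $C^k$, uniformly over all plaques. The stochastic flow is their limit and inherits its properties from them.

## 1. The theorem and what is new

Let $M$ be a compact foliated space and let $\mu$ be Wiener measure on $C_0([0,T],\mathbb R^d)$. Consider

$$
dx_t=V_0(x_t)\,dt+\sum_{i=1}^d V_i(x_t)\circ dw^i_t,\qquad x_0=m\in M. \tag{1}
$$

**Theorem** (Inahama–Suzaki [IS, Theorem 1.1]). *Let $k\ge0$ and let $V_0,\dots,V_d$ be leafwise $C^{k+3}$ vector fields on $M$. There are a $\mu$-null set $\mathcal N$ and an $M$-valued random field $x(t,m,w)$ with the following properties.*

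*(a) For every $m$, the path $t\mapsto x(t,m,w)$ is continuous for all $w\notin\mathcal N$, and it solves (1).*

*(b) For every $t$ and $w\notin\mathcal N$, the map $x(t,\cdot,w)$ is a leaf preserving leafwise $C^k$-diffeomorphism of $M$.*

*(c) For every $w\notin\mathcal N$, the map $t\mapsto x(t,\cdot,w)$ is continuous from $[0,T]$ to the space $\mathrm{Diff}^k_L(M)$ of leafwise $C^k$-diffeomorphisms.*

As in [IS], our null set depends on neither $M$ nor the $V_i$. We prove (a) both in Itô's sense and path by path, for every $m$ and every $w\notin\mathcal N$.

### Earlier work

Suzaki [S] solved (1) for each fixed $m$ and proved stochastic continuity in $m$. The usual construction of a flow by Kolmogorov's criterion [K] is unavailable, because the transversal is only a metric space and the coefficients are only continuous along it.

To my knowledge, the only previous proof of the theorem is that of [IS]. It imports:

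- the Brownian rough path;
- Lyons' continuity theorem, including dependence on the vector fields, and the differentiability of rough flows [FV2, Chapters 10–11];
- Suzaki's existence theorem, Whitney's embedding theorem and the Wong–Zakai theorem.

It then develops rough differential equations on $M$. This requires separate arguments for confinement to a leaf, concatenation, non-explosion, continuity in the data, inversion and differentiability [IS, Section 4].

### The new proof

The contribution of this note is a proof that uses none of those results. Let $h_n$ be the $n$th dyadic polygonal approximation of $(t,w_t)$, and put

$$g_n=2^{n/20}(h_{n+1}-h_n).$$

The ODE driven by $h_n+\theta g_n$ gives the $n$th approximate flow at $\theta=0$ and the next one at $\theta=2^{-n/20}$. Its derivatives in $\theta$ and in the initial point solve an ODE driven by the pair $(h_n,g_n)$. So it is enough to show that **the solution of this one ODE stays bounded**.

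We never need to estimate the difference between solutions on different plaques. Transverse continuity, leaf preservation, compatibility between charts and the flow identities hold for the ODE flows, and they pass to the limit.

Several ingredients have known sources. Lemma 1 is Davie's estimate [D], in the ODE form of [FV1]. Davie also applied it to derivatives in the initial point. The area computation in Lemma 2 goes back to Lévy [L]. Both lemmas are proved here in full. Polygonal approximation of flows on manifolds is classical [IW]. Adjoining a magnified difference as an extra coordinate echoes Lyons' treatment of Picard iterates [LCL].

The only outside facts we use are classical ODE theory, the Itô isometry, the dyadic quadratic variation of Brownian motion, and the Marcinkiewicz–Zygmund inequality. We do not treat the other results of [IS], such as the support theorem and large deviations.

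## 2. Conventions

By Brownian scaling we take $T=1$. We put $w^0_t=t$ and regard $w$ as $\mathbb R^{d+1}$-valued. Repeated indices are summed.

**Foliated spaces.** The compact metrizable space $M$ has charts $(y,z)$, with $y$ in an open subset of $\mathbb R^p$ and $z$ in a locally compact metric space. A function is *leafwise $C^r$*, written $C^r_L$, if its $y$-derivatives of order at most $r$ exist and are jointly continuous in $(y,z)$. Chart changes have the local form $(y'(y,z),z'(z))$ with $y'$ leafwise smooth. The plaques $\{z=\text{const}\}$ join up to form the leaves, and vector fields are tangent to the leaves. The topology of $\mathrm{Diff}^k_L(M)$ is that of uniform convergence of the leafwise $k$-jets of a map and of its inverse.

Let $\psi_\lambda:M\to M$ be maps indexed by a compact metric space. Call them a *$C^k$ family* if $(\lambda,m)\mapsto\psi_\lambda(m)$ is continuous and has the local form

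$$(\lambda,y,z)\mapsto\big(\xi(\lambda,y,z),\ \zeta(\lambda,z)\big),$$

with $\partial_y^\beta\xi$ jointly continuous for $|\beta|\le k$. By the chain rule, this notion is independent of the charts and stable under composition.

The $k$-jet of such a $\psi_\lambda$ at $m$ is continuous in $(\lambda,m)$, hence uniformly continuous. So if $\psi_\lambda$ and $\psi_\lambda^{-1}$ are both $C^k$ families, then $\lambda\mapsto\psi_\lambda$ is continuous into $\mathrm{Diff}^k_L(M)$.

**Solutions.** A solution of (1) is a continuous process in the leaf of $m$, adapted to the augmented Brownian filtration, such that for each $f\in C^2_L(M)$, almost surely for all $t$,

$$
f(x_t)-f(m)=\sum_{i=0}^d\int_0^tV_if(x_r)\,dw^i_r+\frac12\sum_{i=1}^d\int_0^tV_i^2f(x_r)\,dr. \tag{2}
$$

For $f\in C^3_L(M)$, applying (2) also to the functions $V_if$ gives the Stratonovich form $df(x_t)=V_if(x_t)\circ dw^i_t$.

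**Polygonal paths.** For an interval $I=[a,b]\subset[0,1]$ and any path $\gamma$, write $\gamma(I)=\gamma_b-\gamma_a$. For continuous piecewise linear paths, write

$$\langle\gamma,\eta\rangle_I=\int_a^b(\gamma_r-\gamma_a)\otimes d\eta_r .$$

If $I$ is split into consecutive intervals $I',I''$, then

$$
\langle\gamma,\gamma\rangle_I=\langle\gamma,\gamma\rangle_{I'}+\langle\gamma,\gamma\rangle_{I''}+\gamma(I')\otimes\gamma(I''). \tag{3}
$$

Call a piecewise linear path $\gamma$ *$K$-tame* if, for every interval $I$,

$$|\gamma(I)|\le K|I|^{2/5},\qquad |\langle\gamma,\gamma\rangle_I|\le K|I|^{4/5}.$$

## 3. An a priori bound for ODEs

**Lemma 1.** *Let $F_1,\dots,F_e$ be $C^2$ vector fields near a closed unit ball $B\subset\mathbb R^\nu$, with derivatives of orders $0,1,2$ bounded by $A$ on $B$. There is $\delta=\delta(A,K,e,\nu)>0$ such that the following holds for every $K$-tame $\gamma:[0,1]\to\mathbb R^e$ and every $s\in[0,1]$.*

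*The solution of $dX=F_i(X)\,d\gamma^i$ that is at the centre of $B$ at time $s$ exists and stays in $B$ for all $t\in[0,1]$ with $|t-s|\le\delta$. On each interval $I=[a,b]$ of such times, with $F_{ij}=(DF_j)F_i$, the remainder*

$$R_I=X(I)-F_i(X_a)\gamma^i(I)-F_{ij}(X_a)\langle\gamma,\gamma\rangle_I^{ij}$$

*satisfies*

$$|R_I|\le|I|^{11/10}. \tag{4}$$

*Proof.* Work within a time interval on which $X$ exists and lies in $B$. Constants $C$ depend only on $A,K,e,\nu$. If (4) holds on $I=[a,b]$, then tameness gives

$$
|X(I)|\le C|I|^{2/5},\qquad |X(I)-F_i(X_a)\gamma^i(I)|\le C|I|^{4/5}. \tag{5}
$$

Suppose that (4) holds on both halves $I'=[a,c]$ and $I''=[c,b]$ of $I$. By (3),

$$
\begin{aligned}
R_I-R_{I'}-R_{I''}={}&\big[F_j(X_c)-F_j(X_a)-F_{ij}(X_a)\gamma^i(I')\big]\,\gamma^j(I'')\\
&+\big[F_{ij}(X_c)-F_{ij}(X_a)\big]\,\langle\gamma,\gamma\rangle^{ij}_{I''}.
\end{aligned}
$$

By Taylor's formula and (5) on $I'$, the first bracket is bounded by $C|I|^{4/5}$ and the second by $C|I|^{2/5}$. Hence

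$$|R_I|\le 2^{-1/10}|I|^{11/10}+C|I|^{6/5}.$$

Choose $\delta$ with $C\delta^{1/10}\le1-2^{-1/10}$. Then (4) passes from the two halves to $I$ whenever $|I|\le\delta$.

Since $\gamma$ is Lipschitz, $R_I=O(|I|^2)$ uniformly in $I$, with a constant depending on $\gamma$. So (4) holds on all sufficiently short intervals. After finitely many doublings, it holds whenever $|I|\le\delta$.

Finally, decrease $\delta$ so that (5) gives $|X(I)|\le\frac12$ for $|I|\le\delta$. A solution starting at the centre then cannot reach $\partial B$ within time $\delta$, forwards or backwards. It therefore extends to all the stated times. ∎

## 4. Brownian polygons are tame

Let $\mathcal D_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$. Let $h_n$ be linear on each of them and agree with $w$ at their endpoints. Put

$$u_n=h_{n+1}-h_n,\qquad g_n=2^{n/20}u_n,\qquad \gamma_n=(h_n,g_n).$$

**Lemma 2.** *There is a Borel null set $\mathcal N$ such that, for each $w\notin\mathcal N$, all the paths $\gamma_n$ are $K$-tame with a single constant $K=K(w)$.*

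*Proof.* It suffices to prove the two bounds for dyadic intervals. Indeed, an interval with dyadic endpoints is a finite union of non-overlapping dyadic intervals, at most two of each length. Identity (3) and geometric series give the bounds on such an interval, with a larger constant. Continuity then gives them on all intervals.

Let $J\in\mathcal D_n$ have halves $J',J''$. On $J$, the path $u_n$ is a scalar tent function of height $1$ times the vector $\frac12(w(J')-w(J''))$. So for $I\in\mathcal D_\ell$ and $n\ge\ell$,

$$
S_{I,n}:=\langle u_n,h_n\rangle_I=\frac14\sum_{J\in\mathcal D_n,\ J\subset I}\big(w(J')-w(J'')\big)\otimes w(J).
$$

Since the tents vanish at their endpoints, integration by parts gives

$$
\langle h_n,u_n\rangle_I=-S_{I,n}^{\top},\qquad \langle u_n,u_n\rangle_I=0. \tag{6}
$$

The $2^{n-\ell}$ summands of $S_{I,n}$ are independent and have $L^{40}$ norm $O(2^{-n})$. They are centred, because exchanging $w(J')$ and $w(J'')$ preserves the law and changes the sign. For independent centred variables, the Marcinkiewicz–Zygmund inequality gives $\|\sum Y_j\|_{40}\le C(\sum\|Y_j\|_{40}^2)^{1/2}$. Thus $\|S_{I,n}\|_{40}\le C2^{-(\ell+n)/2}$. Also $\|w(I)\|_{40}\le C2^{-\ell/2}$. Therefore

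$$
Q=\sum_{\ell\ge0}\sum_{I\in\mathcal D_\ell}\Big[\big(2^{9\ell/20}|w(I)|\big)^{40}+\sum_{n\ge\ell}\big(2^{9(\ell+n)/20}|S_{I,n}|\big)^{40}\Big]
$$

has expectation at most $C\sum_\ell2^\ell\big[2^{-2\ell}+\sum_{n\ge\ell}2^{-2(\ell+n)}\big]<\infty$.

Put $\mathcal N=\{Q=\infty\}$ and fix $w\notin\mathcal N$. With constants now depending on $w$,

$$
|w(I)|\le C2^{-9\ell/20},\qquad |S_{I,n}|\le C2^{-9(\ell+n)/20}\qquad(I\in\mathcal D_\ell,\ n\ge\ell). \tag{7}
$$

Let $I\in\mathcal D_\ell$. There are two cases.

*Case $n<\ell$.* By (7), $h_n$ and $h_{n+1}$ have speed at most $C2^{11n/20}$. So $\gamma_n$ has speed at most $C2^{3n/5}$, and $|\gamma_n(I)|\le C2^{-2\ell/5}$. As $\gamma_n$ is linear on $I$, we have $\langle\gamma_n,\gamma_n\rangle_I=\frac12\gamma_n(I)\otimes\gamma_n(I)$, which gives the second bound.

*Case $n\ge\ell$.* Here $\gamma_n(I)=(w(I),0)$, so the first bound holds. By (6), the block $\langle g_n,g_n\rangle_I$ vanishes, and the two mixed blocks have norm $2^{n/20}|S_{I,n}|\le C2^{-17\ell/20}$. For the last block, telescoping with (6) gives

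$$
\langle h_n,h_n\rangle_I=\tfrac12w(I)\otimes w(I)+\sum_{j=\ell}^{n-1}\big(S_{I,j}-S_{I,j}^\top\big). \tag{8}
$$

By (7), this has norm at most $C2^{-9\ell/10}$. All four blocks are therefore bounded by $C2^{-4\ell/5}$. ∎

## 5. Proof of the theorem

Let $B_r$ be the closed ball of radius $r$ about $0$ in $\mathbb R^p$. By compactness and affine changes of $y$, choose finitely many charts, each containing a compact set $B_2\times Z$, such that the interiors of the sets $B_1\times Z$ cover $M$. On each $B_2\times Z$, the $y$-derivatives of the $V_i$ of order at most $k+3$ are bounded.

Solve the ordinary equation $dx=V_i(x)\,dh_n^i$ on each leaf. For fixed $n$ and $w$, its speed in these charts is bounded, so solutions exist on all of $[0,1]$. Let $\varphi^n_{s,t}:M\to M$ be its flow from time $s$ to time $t$. For $s,t,u\in[0,1]$ in any order,

$$
\varphi^n_{s,s}=\mathrm{id},\qquad \varphi^n_{t,u}\circ\varphi^n_{s,t}=\varphi^n_{s,u}. \tag{9}
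$$

In Steps 1 and 2, fix $w\notin\mathcal N$.

### Step 1. Consecutive flows are close

In one of the charts, take $(y,z)\in B_1\times Z$ and $\theta\in[0,1]$. Consider

$$
dx_t=V_i(x_t,z)\,(dh^i_n+\theta\,dg^i_n),\qquad x_s=y. \tag{10}
$$

Let $X$ consist of $\theta$, $x$, and all partial derivatives of $x$ in $(y,\theta)$ of orders $1$ to $k+1$. Differentiating (10) and adjoining $d\theta=0$ gives a closed system

$$dX=F_j(X;z)\,d\gamma_n^j. \tag{11}$$

For example, the first-order derivatives satisfy

$$
\begin{aligned}
d(\partial_yx)&=DV_i(x,z)\,\partial_yx\,(dh_n^i+\theta\,dg_n^i),\\
d(\partial_\theta x)&=DV_i(x,z)\,\partial_\theta x\,(dh_n^i+\theta\,dg_n^i)+V_i(x,z)\,dg^i_n .
\end{aligned}
$$

The fields $F_j$ do not depend on $n$. Their components are fixed polynomials in the coordinates of $X$ and in the leafwise derivatives of the $V_i$ of order at most $k+1$, evaluated at $(x,z)$.

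At time $s$ we have $x=y$ and $\partial_yx=\mathrm{Id}$, and all other derivatives vanish. On the unit ball about $X_s$, the coordinate $x$ lies in $B_2$ and all other coordinates are bounded by $2$. Since the $V_i$ are leafwise $C^{k+3}$, the $F_j$ are bounded in $C^2$ on this ball, uniformly in $y,z,\theta$ and the chart.

Lemmas 1 and 2 now give a single $\delta>0$, independent of $n,s,y,z,\theta$ and the chart, such that the solution of (11) exists and satisfies

$$|X_t-X_s|\le1\qquad\text{for }|t-s|\le\delta.$$

In particular, the solution of (10) exists and stays in $B_2$. By differentiable dependence of ODE solutions on their data, the corresponding components of $X$ are indeed its derivatives. Those involving $\theta$ start at zero, so

$$|\partial_\theta\partial_y^\beta x_t|\le1\qquad(|\beta|\le k,\ |t-s|\le\delta).$$

For these times, write $\varphi^n_{s,t}(y,z)=(\xi_n(s,t,y,z),z)$. The solution of (10) is $\xi_n$ at $\theta=0$ and $\xi_{n+1}$ at $\theta=2^{-n/20}$. Integrating in $\theta$ gives

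$$
\boxed{\ |\partial_y^\beta\xi_{n+1}-\partial_y^\beta\xi_n|\le2^{-n/20}\ }\qquad(|\beta|\le k) \tag{12}
$$

on $\{|t-s|\le\delta\}\times B_1\times Z$.

### Step 2. The limit is a flow of diffeomorphisms

Each $\partial_y^\beta\xi_n$ is jointly continuous in $(s,t,y,z)$, by continuous dependence of the ODE (11) on its initial data and on the parameter $z$. By (12), these functions converge uniformly. So $\xi=\lim\xi_n$ takes values in $B_2$ and is $C^k$ in $y$, with jointly continuous derivatives.

There are only finitely many charts. Hence $\varphi^n_{s,t}(m)$ converges uniformly on $\{|t-s|\le\delta\}\times M$, and the limit $\varphi_{s,t}$ is a $C^k$ family. It preserves each leaf, since in the charts it reads $(y,z)\mapsto(\xi,z)$.

Fix an integer $q\ge1/\delta$. For arbitrary $s,t\in[0,1]$, put $t_j=s+j(t-s)/q$. By (9),

$$\varphi^n_{s,t}=\varphi^n_{t_{q-1},t_q}\circ\dots\circ\varphi^n_{t_0,t_1}.$$

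Each factor converges uniformly in $(s,t,m)$ to a uniformly continuous limit, so the composition does too. Its limit $(\varphi_{s,t})_{s,t\in[0,1]}$ is a composition of leaf preserving $C^k$ families, and is therefore such a family itself.

The identities (9) pass to the limit. In particular, $\varphi_{0,t}^{-1}=\varphi_{t,0}$ is also a $C^k$ family. Define

$$x(t,m,w)=\varphi_{0,t}(m)\quad(w\notin\mathcal N),\qquad x(t,m,w)=m\quad(w\in\mathcal N).$$

This proves (b), (c) and the continuity in (a).

### Step 3. The limit solves the SDE

Fix $m$, and write $x_t=x(t,m,w)$ and $x^n_t=\varphi^n_{0,t}(m)$. If $t$ is a multiple of $2^{-n}$, then $x^n_t$ is a continuous function of finitely many increments of $w$ within $[0,t]$. So $x$ is adapted at dyadic times, and by left continuity at all times.

Let $f\in C^2_L(M)$. On $J=[a,b]\in\mathcal D_n$, the path $x^n$ traces an integral curve of the vector field $w^i(J)V_i$ for unit time. Taylor's formula along this curve gives, for some $\tau_J\in J$,

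$$
f(x^n_b)-f(x^n_a)=V_if(x^n_a)\,w^i(J)+\tfrac12V_iV_jf(x^n_{\tau_J})\,w^i(J)w^j(J).
$$

Fix a dyadic $t$, sum over $J\subset[0,t]$, and let $n\to\infty$. The left side tends to $f(x_t)-f(m)$.

The first sum on the right is an integral against $w$ of a bounded adapted step process. These integrands converge to $V_if(x_r)$ uniformly in $r$, almost surely. By dominated convergence and, for $i\ge1$, the Itô isometry, the sum tends in $L^2$ to $\int_0^tV_if(x_r)\,dw^i_r$.

For the second sum we use Lévy's theorem on dyadic quadratic variation. Almost surely, $\sup_n\sum_{J\in\mathcal D_n}|w(J)|^2<\infty$, and for every continuous function $G$,

$$
\sum_{J=[a,b]\in\mathcal D_n,\ b\le t}G(a)\,w^i(J)w^j(J)\longrightarrow
\begin{cases}\int_0^tG(r)\,dr,& i=j\ge1,\\ 0,&\text{otherwise.}\end{cases}
$$

Since $x^n\to x$ uniformly and $x$ is continuous, replacing $x^n_{\tau_J}$ by $x_a$ changes the second sum by $o(1)$. That sum therefore tends almost surely to $\frac12\sum_{i=1}^d\int_0^tV_i^2f(x_r)\,dr$.

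This proves (2) for dyadic $t$, and by continuity for all $t$. The theorem is proved. ∎

## 6. The equation path by path

An Itô integral is defined only up to a null set, so (2) is an almost sure identity for each $m$. The same construction gives an equation that holds for every $w\notin\mathcal N$ and all $m$ at once.

Fix $w\notin\mathcal N$. The iterated integral $\mathbb W_I=\lim_n\langle h_n,h_n\rangle_I$ exists for dyadic $I$, by (7) and (8). By (3) and the uniform tameness of the $h_n$, it exists for every interval $I$.

Let $f\in C^3_L(M)$ and $I=[a,b]$. Choose a chart with $x^n_a\in B_1\times Z$. The pair formed by the $y$-coordinate of $x^n$ and by $f(x^n)$ solves an ODE driven by the $K$-tame path $h_n$. Its vector fields $(V_i,V_if)$ are uniformly bounded in $C^2$. Apply Lemma 1 from time $a$, take the last coordinate of (4), and let $n\to\infty$. We obtain

$$
\big|f(x_b)-f(x_a)-V_if(x_a)\,w^i(I)-V_iV_jf(x_a)\,\mathbb W^{ij}_I\big|\le|I|^{11/10}
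$$

for all sufficiently short $I$, uniformly in $m$.

The entries of $\mathbb W_I$ with an index $0$ are $O(|I|^{7/5})$, by tameness and integration by parts. So this is Davie's pathwise form of (1), as used in [IS, Definition 4.1], with $\alpha=11/30$.
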